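\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fdiv}{\mathrm{Fdiv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\F}{\mathbb{F}}
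\newcommand{\arr}{\longrightarrow}

\title{Algebraic fundamental gerbes and semipositive morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esnault asked whether a morphism of smooth projective varieties in characteristic $p$ which identifies the \'etale fundamental groups also identifies the categories of $F$-divided bundles. This is known for surjective morphisms. We prove it for all morphisms whose normal sheaf is nef on one complete intersection curve, in particular for all embeddings with nef normal bundle. For arbitrary morphisms we obtain a weaker statement, and the general question remains open.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a smooth projective variety over $k$. The role of local systems on $X$ is played by the $\sO_X$-coherent $D_X$-modules or, equivalently, by the $F$-divided bundles (see \cite[Theorem 1.3]{Gi}). They form a Tannakian category $\Fdiv(X)$. Its gerbe $\Pi_{\Fdiv(X)}$ is the algebraic fundamental gerbe of \cite{TZ}, and the profinite quotient of this gerbe is the \'etale fundamental gerbe $\Pi^{\textup{N,\'et}}_X$. A morphism $f\colon Y\arr X$ therefore gives a diagram
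\[
\xymatrix{
\Pi_{\Fdiv(Y)}\ar[r]^{a}\ar@{->>}[d] & \Pi_{\Fdiv(X)}\ar@{->>}[d]\\
\Pi^{\textup{N,\'et}}_Y\ar[r]^{b} & \Pi^{\textup{N,\'et}}_X
}
\]
in which $b$ is an isomorphism if $a$ is. Over $\mathbb C$ the converse is a theorem of Grothendieck \cite{Gr}, which rests on the finite generation of the topological fundamental group. In characteristic $p$ the converse was proposed by Esnault in \cite[Questions 3.1 (i) and 3.2 (i)]{Es}.

When $X$ is a point, this is Gieseker's conjecture, proved by Esnault and Mehta in \cite{EM}. Biswas, Kumar and Parameswaran treated finite generically \'etale morphisms in \cite{BKP}. Sun and Zhang treated all surjective morphisms in \cite{SZ}, and Langer extended their result to normal $Y$ in \cite{La2}. Without surjectivity, one knows the case of rank one \cite{Ki}, that $a$ is trivial if $b$ is trivial \cite{ES,Su}, and that $f^*$ is fully faithful if $b$ is a quotient \cite[Theorem I]{SZ}.

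If $f$ is not surjective, one has to extend an $F$-divided bundle from a subvariety, and the restriction of a vector bundle to a subvariety does not detect whether the bundle is semistable. The aim of this paper is to solve the extension problem when $Y$ has no negative normal directions in $X$. Set $N_f=\mathrm{Coker}(T_Y\arr f^*T_X)$.

\begin{thmI}\label{thmI}\textup{[\ref{examples}, \ref{main}]}
Let $f\colon Y\arr X$ be a morphism of smooth projective varieties over $k$ satisfying one of the following conditions.
\begin{enumerate}
\item There is a smooth curve $C\subseteq Y$, a complete intersection of very ample divisors, such that $N_f|_C$ is nef modulo torsion.
\item There are a smooth projective family $\sY\arr T$ over a variety and a dominant morphism $\sY\arr X$ whose restriction to one fiber is $f$.
\item More generally, $f$ is semipositive in the sense of \ref{semipositive}.
\end{enumerate}
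If $\pi_1(Y)\arr\pi_1(X)$ is an isomorphism, then $\Pi_{\Fdiv(Y)}\arr\Pi_{\Fdiv(X)}$ is an isomorphism.
\end{thmI}

Condition (1) holds for every embedding with nef normal bundle, in any codimension. It also holds for every smooth divisor whose normal bundle has non-negative degree with respect to some polarization. Such a subvariety need not move or be an intersection of ample divisors, and its normal bundle may be numerically flat. Nothing is assumed about $p$, about the rank or about liftability. Condition (2) with $T$ a point gives back the theorem of Sun and Zhang over $k$.

We do not settle Esnault's question for morphisms which are not semipositive. What we can prove for every morphism is the following, which is the first half of the proof of Theorem \ref{thmI}.

\begin{thmI}\label{thmII}\textup{[\ref{quotient}, \ref{extensions}, \ref{weak lift}]}
Let $f\colon Y\arr X$ be a morphism of smooth projective varieties over $k$ such that $\pi_1(Y)\arr\pi_1(X)$ is an isomorphism.
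\begin{enumerate}
\item The functor $f^*$ identifies $\Fdiv(X)$ with a full subcategory of $\Fdiv(Y)$ which is stable under subquotients and extensions.
\item For every $(E_n)_n\in\Fdiv(Y)$ there are integers $n_1<n_2<\cdots$ with bounded differences, semistable bundles $G_j$ on $X$ with the Hilbert polynomial of a trivial bundle such that $f^*G_j\simeq E_{n_j}$, and non-zero maps
\[
\psi_j\colon F^{(n_{j+1}-n_j)*}G_{j+1}\arr G_j.
\]
\end{enumerate}
\end{thmI}

The second half consists in showing that $\psi_j$ is invertible for $j\gg0$. We reduce to the case of a simple object with connected monodromy group, and consider the first non-zero term of the Taylor expansion of $\psi_j$ along a curve of $Y$. Its order is bounded independently of $j$, so it is a map from one of finitely many nef bundles to $\sEnd(E_{n_j})$. The non-trivial constituents of $\sEnd(E_n)$ leave every finite set of bundles as $n$ grows. This forces the leading term to be scalar for large $j$, and then $\det\psi_j\neq0$. It is essential here that finitely many indices can be discarded: the argument does not show that $f^*$ reflects semistability.

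The use of Hrushovski's theorem on a moduli space of bundles is due to Esnault and Mehta \cite{EM}. Framed bundles were brought into this subject by Sun \cite{Su}, and \ref{backward orbit} follows the construction in these papers and in \cite{SZ}. The lifting of periodic points from a finite field is in the spirit of Fakhruddin \cite{Fa}. The control of sections through symmetric powers of a conormal bundle is classical (see \cite{Ha}).

The paper is organized as follows. Section one recalls the facts on $F$-divided bundles that are used. In section two we set up the action of Frobenius on framed bundles, and in section three we prove Theorem \ref{thmII}. Section four contains the vanishing result on curves, and section five the proof of Theorem \ref{thmI}. The appendix deals with periodic points of maps with vanishing differential.

\section*{Notations and Conventions}

The field $k$ is algebraically closed of characteristic $p>0$. A variety is an integral separated $k$-scheme of finite type, and a curve is a smooth projective variety of dimension one. The letters $X$ and $Y$ always denote smooth projective varieties, each with a polarization and a base point. Morphisms $Y\arr X$ are assumed to preserve the base points. We write $\pi_1$ for the \'etale fundamental group and $F$ for the absolute Frobenius. Bundles are locally free sheaves of finite rank, and (semi)stability means slope (semi)stability.

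An object of $\Fdiv(X)$ is a sequence $\bE=(E_n)_{n\geq0}$ of bundles together with isomorphisms $F^*E_{n+1}\simeq E_n$. The fiber at the base point neutralizes $\Fdiv(X)$, and $\pi^{\rm alg}(X)$ is the corresponding group scheme. The monodromy group of $\bE$ is the image of $\pi^{\rm alg}(X)$ in the linear group of the fiber of $\bE$. We set $\Gamma(\bE)=\Hom(\mathbf 1,\bE)$.

A bundle $N$ on a curve is nef if, after pullback along any finite map of curves, all its quotient line bundles have non-negative degree. Pullbacks and extensions of nef bundles are nef.

\section{Some results on $F$-divided bundles}

\begin{lem}\label{sections}
For $\bE\in\Fdiv(X)$ the map $\Gamma(\bE)\arr\Hl^0(X,E_n)$ is bijective for $n\gg0$. If $\bE,\bE'\in\Fdiv(X)$ and $E_n\simeq E_n'$ for infinitely many $n$, then $\bE\simeq\bE'$.
\end{lem}
\begin{proof}
This is the argument of \cite[Proposition 1.7]{Gi}. We have $\Gamma(\bE)=\varprojlim\Hl^0(X,E_n)$, and the transition maps are injective $p$-linear maps of finite dimensional spaces. They are therefore bijective for $n\gg0$. Apply this to $\sHom(\bE,\bE')$: for $n\gg 0$ an isomorphism $E_n\arr E'_n$ comes from a map $\bE\arr\bE'$, which is then an isomorphism.
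\end{proof}

\begin{thm}\label{stability}
\textup{(1) \cite[2.1--2.3]{EM}} If $\bE\in\Fdiv(X)$ has rank $r$, then every $E_n$ has the Hilbert polynomial of $\sO_X^r$. For $n\gg0$ the bundle $E_n$ is semistable, and it is stable if $\bE$ is simple.

\textup{(2) \cite[Section 4]{La1}} The semistable bundles with the Hilbert polynomial of $\sO^r_X$ form a bounded family. They define an open substack $\sM_X^r$, of finite type over $k$, of the stack of bundles on $X$.
\end{thm}

\begin{rmk}\label{finite representations}
A continuous representation $\rho$ of $\pi_1(X)$ over $k$ with finite image defines, by Galois descent, a bundle $E_\rho$. The functor $\rho\mapsto E_\rho$ is exact and compatible with pullbacks. It is fully faithful, because connected \'etale covers of $X$ have only constant functions. A saturated subsheaf of degree zero of a trivial bundle is constant, so $E_\rho$ is stable if and only if $\rho$ is irreducible.

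By \cite[Satz 1.4]{LS}, a bundle $E$ with an isomorphism $F^{m*}E\simeq E$, where $m\geq1$, is the bundle associated with the \'etale $\F_{p^m}$-local system of its invariant sections.
\end{rmk}

\begin{lem}\label{connected}
Let $\bE\in\Fdiv(X)$ and let $H$ be its monodromy group. Then $H$ is smooth. There is an open subgroup of $\pi_1(X)$ such that, for every Galois \'etale cover $\widetilde X\arr X$ with $\pi_1(\widetilde X)$ inside this subgroup, the monodromy group of $\bE|_{\widetilde X}$ is $H^0$. In particular, if $H$ is connected and $\bE$ becomes trivial on a finite \'etale cover, then $\bE$ is trivial.
\end{lem}
\begin{proof}
The group $H$ is smooth and the profinite quotient of $\pi^{\rm alg}(X)$ is $\pi_1(X)$, by \cite[Theorem 11 and Proposition 13]{dS}. Let $u\colon\widetilde X\arr X$ be Galois with group $\Delta$. Objects of $\Fdiv(\widetilde X)$ are the same as modules in $\Fdiv(X)$ over $u_*\sO_{\widetilde X}$, and this algebra corresponds to the algebra of functions on $\Delta$. Hence $\pi^{\rm alg}(\widetilde X)$ is the kernel of $\pi^{\rm alg}(X)\arr\Delta$. Its image in $H$ is an open subgroup, and it equals $H^0$ as soon as $\pi_1(X)\arr H/H^0$ factors through $\Delta$.
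\end{proof}

\section{Framed bundles and periodic points}

\begin{defn}
Let $x$ be the base point of $X$ and $I_x$ its ideal. We denote by $\sB^r_X$ the algebraic stack of pairs $(E,\beta)$, where $E$ is a bundle of rank $r$ on $X$ and $\beta$ is a basis of its fiber at $x$. We denote by $R_X^r\subseteq\sB^r_X$ the open substack where $E\in\sM^r_X$ and $\Hl^0(X,\sEnd(E)\otimes I_x)=0$. Its objects have no non-trivial automorphisms, so $R^r_X$ is a quasi-separated algebraic space of finite type over $k$. The rank will often be omitted.

For a $k$-scheme $T$, pulling back along the absolute Frobenius of $X\times T$ gives a functor $\sB_X(T)\arr\sB_X(T)$. These functors define a morphism of stacks over $k$,
\[
\Phi\colon\sB_X\arr\sB_X,
\]
which commutes with $f^*\colon\sB_X\arr\sB_Y$ for every $f\colon Y\arr X$. A point $z\in\sB_X(k)$ is \emph{periodic} if $\Phi^m(z)\simeq z$ for some $m\geq1$.
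\end{defn}

\begin{rmk}\label{basic}
(1) The morphism $\Phi$ is zero on tangent spaces. Indeed the absolute Frobenius of $X[\epsilon]$ is the composition $X[\epsilon]\arr X\xrightarrow{F}X\arr X[\epsilon]$.

(2) Let $\bE\in\Fdiv(X)$. Since $k$ is perfect, a basis of the fiber of $E_0$ determines bases of the fibers of all $E_n$. We get points $z_n\in\sB_X(k)$ with $\Phi(z_{n+1})\simeq z_n$. They lie in $R_X$ for $n\gg0$. This follows from \ref{stability} and from the fact that $F^{n*}$ embeds $\Hl^0(\sEnd(E_n)\otimes I_x)$ into $\Hl^0(\sEnd(E_0)\otimes I_x^{p^n})$, which vanishes for $n\gg0$.

(3) By (2), all periodic points lie in $R_X$. By \ref{finite representations}, they correspond bijectively to the continuous homomorphisms $\pi_1(X)\arr\GL_r(\overline\F_p)$.
\end{rmk}

In the rest of this section $\sB$ is a finite product of stacks $\sB^{r_i}_{X_i}$, with the product morphism $\Phi$, and $R$ is an open subspace of $\prod_i R^{r_i}_{X_i}$. Subspaces of $R$ carry the reduced structure. Each of them has a dense open subspace which is a scheme.

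\begin{defn}
An irreducible locally closed subspace $Z\subseteq R$ is \emph{recurrent}, of period $a\geq1$, if $\Phi^a$ fixes its generic point. We do not require $a$ to be minimal.
\end{defn}

In this case $\Phi^a$ induces a dominant rational self-map of $Z$, whose differential vanishes by \ref{basic}. If $Z$ is closed in $R$, then $\Phi^a$ maps $Z\cap\Phi^{-a}(R)$ into $Z$. From \ref{periodic points} we obtain:

\begin{lem}\label{density}
Let $Z\subseteq R$ be recurrent of period $a$ and let $U\subseteq Z$ be a dense open subspace. Then there is a periodic point $z$ with $\Phi^{ai}(z)\in U$ for all $i\geq0$. In particular periodic points are dense in $Z$.
\end{lem}

\begin{lem}\label{components}
Let $S\subseteq R(k)$ be a subset with closure $\overline S$ in $R$. If $\Phi^a(S)$ is a dense subset of $\overline S$ for some $a\geq1$, then all irreducible components of $\overline S$ are recurrent.
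\end{lem}
\begin{proof}
The open subspace $\overline S\cap\Phi^{-a}(R)$ of $\overline S$ contains $S$, and $\Phi^a$ maps it into $\overline S$ with dense image. So each generic point of $\overline S$ is the image of a generic point. As they are finite in number, $\Phi^a$ permutes them.
\end{proof}

\begin{lem}\label{backward orbit}
Let $(z_n)_{n\geq n_0}$ be points of $R(k)$ with $\Phi(z_{n+1})=z_n$. Then there is a recurrent closed subspace $Z\subseteq R$ such that $Z\cap\{z_n\mid n\geq m\}$ is dense in $Z$ for all $m$.
\end{lem}
\begin{proof}
The closure of $S_m=\{z_n\mid n\geq m\}$ does not depend on $m$ for $m\gg0$, and $\Phi(S_{m+1})=S_m$. By \ref{components} we can take for $Z$ any irreducible component of this closure.
\end{proof}

\begin{prop}\label{transfer}
Let $\bE^i\in\Fdiv(X_i)$ for $1\leq i\leq s$, and let $P\subseteq\prod_i R_{X_i}$ be a constructible set containing all periodic points. Then $(E^1_n,\dots,E^s_n)$, framed as in \ref{basic}, lies in $P$ for infinitely many $n$.
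\end{prop}
\begin{proof}
Let $Z$ be as in \ref{backward orbit}. By \ref{density} the set $P\cap Z$ is dense in $Z$, so it contains a dense open subspace of $Z$.
\end{proof}

The sets to which we apply \ref{transfer} are constructible for the usual reasons. Geometric stability is an open condition, the cohomology of a family of bundles is locally free and commutes with base change on the strata of a finite stratification of the base, and images of constructible sets are constructible.

\section{Morphisms preserving the \'etale fundamental group}

In this section $f\colon Y\arr X$ is an arbitrary morphism. The full faithfulness in the next statement is \cite[Theorem I]{SZ}.

\begin{prop}\label{quotient}
Assume that $\pi_1(Y)\arr\pi_1(X)$ is surjective. Then $f^*\colon\Fdiv(X)\arr\Fdiv(Y)$ is fully faithful and its essential image is stable under subquotients. In particular $f^*$ preserves simple objects and monodromy groups.
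\end{prop}
\begin{proof}
Consider the following two properties of a bundle $G$ on $X$: the map $\Hl^0(X,G)\arr\Hl^0(Y,f^*G)$ is bijective; if $G$ is stable then $f^*G$ is stable. They define a constructible subset of $R_X$, which contains the periodic points by \ref{finite representations}. Given $\bG\in\Fdiv(X)$, both therefore hold for infinitely many $G_n$, by \ref{transfer}.

The first property and \ref{sections} give $\Gamma(\bG)=\Gamma(f^*\bG)$. Applied to internal Homs, this is full faithfulness. If $\bG$ is simple, the second property and \ref{stability} show that some $f^*G_n$ is stable, so $f^*\bG$ is simple.

It follows that a simple subobject of any $f^*\bG$ is isomorphic to $f^*\bG'$ for a constituent $\bG'$ of $\bG$, and its inclusion comes from a map $\bG'\arr\bG$. By induction on the length, all subobjects of $f^*\bG$ come from $X$. Thus $\pi^{\rm alg}(Y)\arr\pi^{\rm alg}(X)$ is faithfully flat by \cite[Proposition 2.21]{DM}.
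\end{proof}

\begin{prop}\label{extensions}
Assume that $\pi_1(Y)\arr\pi_1(X)$ is an isomorphism. Then the essential image of $f^*\colon\Fdiv(X)\arr\Fdiv(Y)$ is stable under extensions.
\end{prop}
\begin{proof}
Consider the triples $(G',G'',E)\in R_X\times R_X\times R_Y$ with the following property: every class in $\Ext^1(f^*G'',f^*G')$ whose middle term is isomorphic to $E$ comes from $\Ext^1(G'',G')$. They form a constructible set. It contains the periodic triples, because by \ref{finite representations} an exact sequence $0\arr f^*G'\arr E\arr f^*G''\arr0$ of periodic bundles comes from an exact sequence of representations of $\pi_1(Y)=\pi_1(X)$.

Now let $0\arr f^*\bG'\arr\bE\arr f^*\bG''\arr0$ be exact and let $\xi_n$ be the class of $E_n$. Denote by $A_n\subseteq\Ext^1(G_n'',G_n')$ the preimage of $\xi_n$. Frobenius maps $A_{n+1}$ to $A_n$. By \ref{transfer} infinitely many $A_n$ are non-empty, hence all are. The images of the $A_m$ in $A_n$, for $m\geq n$, form a decreasing chain of non-empty affine subspaces, which stabilizes. Thus $\varprojlim A_n\neq\emptyset$.

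An element of this limit gives bundles $G_n$ with $F^*G_{n+1}\simeq G_n$ and $f^*G_n\simeq E_n$. The resulting object $\bG$ satisfies $f^*\bG\simeq\bE$ by \ref{sections}.
\end{proof}

\begin{thm}\label{weak lift}
Assume that $\pi_1(Y)\arr\pi_1(X)$ is an isomorphism and let $\bE\in\Fdiv(Y)$ have rank $r\geq1$. Then there are integers $n_1<n_2<\cdots$ with bounded differences and bundles $G_j\in\sM^r_X(k)$ such that, for all $j$,
\[
f^*G_j\simeq E_{n_j}\qquad\text{and}\qquad\Hom\bigl(F^{(n_{j+1}-n_j)*}G_{j+1},G_j\bigr)\neq0 .
\]
\end{thm}
\begin{proof}
For $n\gg0$ let $z_n\in R_Y(k)$ be the points attached to $\bE$ in \ref{basic}. Let $Z\subseteq R_Y$ be given by \ref{backward orbit}, of period $a$. Set $R'=R_X\cap(f^*)^{-1}(R_Y)$ and denote by $h\colon R'\arr R_Y$ the restriction of $f^*$. By \ref{basic}, (3), the map $h$ is bijective on periodic points.

Let $S$ be the set of periodic points of $R'$ lying over $Z$. Then $\Phi^a(S)=S$, and $h(S)$ is dense in $Z$ by \ref{density}. Choose an irreducible component $Z'$ of $\overline S\subseteq R'$ which dominates $Z$. It is recurrent by \ref{components}. Replacing $a$ by a multiple, we may assume that both $Z$ and $Z'$ have period $a$. Write $g=\Phi^a$.

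\emph{The map $Z'\arr Z$ is generically finite.} Set $e=\dim Z'-\dim Z$. Choose a dense open subscheme $W\subseteq Z'$ such that $g\colon W\arr Z'$ is defined and quasi-finite, and such that the non-empty fibers of $h|_W$ have pure dimension $e$. By \ref{density} there is a point $w$, with $g^m(w)=w$ for some $m\geq1$, whose orbit under $g$ lies in $W$.

Near $w$, the map $g^m$ is a quasi-finite self-map of the fiber $W\cap h^{-1}(h(w))$. So it maps each irreducible component of this fiber through $w$ dominantly to a component through $w$. One of these components is therefore recurrent, and by \ref{density} its periodic points are dense. But $w$ is the only periodic point over $h(w)$. Thus $e=0$.

We can therefore choose a dense open subscheme $U\subseteq Z$ such that $U'=Z'\cap h^{-1}(U)$ is finite and surjective over $U$.

\emph{Choice of the indices.} We have $z_n\in U$ for infinitely many $n$, hence for infinitely many $n$ in one residue class modulo $a$. Let $n_1<n_2<\cdots$ be all the sufficiently large indices in this class with $z_n\in U$. The open subspaces
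\[
U_J=Z\cap\bigcup_{i=1}^J g^{-i}(U)
\]
of $Z$ increase with $J$, so they are all contained in one of them, say $U_{J_0}$. For every $j$ the point $z_{n_{j+1}}$ lies in some $U_J$, hence in $U_{J_0}$. It follows that $n_{j+1}-n_j\leq aJ_0$ for all large $j$.

\emph{Choice of the bundles.} Let $T_j\subseteq U'(k)$ be the fiber over $z_{n_j}$, a non-empty finite set. Fix $j$ and set $m=n_{j+1}-n_j$. We claim that for each $G\in T_{j+1}$ there is $G'\in T_j$ with $\Hom(F^{m*}G,G')\neq0$.

The points $v\in U'$ with $\Phi^m(h(v))\in U$ form an open neighborhood $V$ of $G$. Using $\Phi^m\circ h\colon V\arr U$, form the finite morphism
\[
V\times_UU'\arr V .
\]
On the dense open subscheme $V\cap\Phi^{-m}(R')$ it has the section $v\mapsto(v,\Phi^m(v))$. The closure of this section maps onto $V$, so it contains a point $(G,G')$ with $G'\in T_j$. The function $(G,G')\mapsto\dim\Hom(F^{m*}G,G')$ is upper semicontinuous on $R'\times R'$, because $\Phi^m\colon R'\arr\sB_X$ is a morphism. It is positive on the section, and the claim follows.

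By the claim there are chains $(G_1,\dots,G_j)\in T_1\times\dots\times T_j$ with the required property, of any length. Since the $T_j$ are finite, there is an infinite chain.
\end{proof}

\section{Nef bundles and $F$-divided bundles on a curve}

In this section $C$ is a curve.

\begin{lem}\label{symmetric powers}
Let $N$ be a nef bundle on $C$ and $d\geq0$. Then all quotient bundles of $(\Sym^dN^\vee)^\vee$ have non-negative degree.
\end{lem}
\begin{proof}
Let $L$ be a line bundle with $\deg L\geq\deg\omega_C+2$. For $i\geq0$ and $c\in C(k)$, the group $\Hl^1(C,F^{i*}N\otimes L(-c))$ is dual to $\Hom(F^{i*}N,\omega_C\otimes L^{-1}(c))$, which is zero because $F^{i*}N$ is nef. So $F^{i*}N\otimes L$ is globally generated, that is, $F^{i*}N^\vee$ is a subbundle of a sum of copies of $L$. Then $F^{i*}\Sym^dN^\vee$ is a subbundle of a sum of copies of $L^d$. A subbundle of $\Sym^dN^\vee$ of slope $\mu$ thus satisfies $p^i\mu\leq d\deg L$ for all $i$, whence $\mu\leq0$.
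\end{proof}

\begin{lem}\label{no repetition}
Let $\bA\in\Fdiv(C)$ be a non-trivial object with connected monodromy group. Then any given bundle is isomorphic to $A_n$ for only finitely many $n$.
\end{lem}
\begin{proof}
Suppose that $A_n\simeq S$ for infinitely many $n$. Then $F^{m*}S\simeq S$ for some $m\geq1$, so $S$ becomes trivial on a finite \'etale cover by \ref{finite representations}. By \ref{sections}, $\bA$ becomes trivial on the same cover. This contradicts \ref{connected}.
\end{proof}

\begin{prop}\label{scalars}
Let $\bE\in\Fdiv(C)$ be simple with connected monodromy group, and let $W$ be a bundle on $C$ all of whose quotient bundles have non-negative degree. Then, for $n\gg0$, every map $W\arr\sEnd(E_n)$ has image in $\sO_C\cdot\id$.
\end{prop}
\begin{proof}
Let $\bQ$ be the quotient of $\sEnd(\bE)$ by the scalars. We show that $\Hom(W,Q_n)=0$ for $n\gg0$.

We first check that $\Gamma(\bQ)=0$. Let $H\subseteq\GL(V)$ be the monodromy group of $\bE$. An element of $\Gamma(\bQ)$ is represented by an endomorphism $u$ of $V$ with $\gamma u\gamma^{-1}=u+\lambda(\gamma)\,\id$ for $\gamma\in H$, where $\lambda$ is a regular function. The values of $\lambda$ are differences of eigenvalues of $u$, so there are finitely many. As $H$ is smooth and connected, $\lambda=0$, and $u$ is scalar by Schur's lemma. By \ref{sections} we get
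\begin{equation}\label{no sections}
\Hl^0(C,Q_n)=0\quad\text{for }n\gg0 .
\end{equation}

Let $\bA^1,\dots,\bA^s$ be the simple constituents of $\bQ$. Their monodromy groups are quotients of $H$, hence connected. By \ref{stability}, for $n\gg0$ the bundle $Q_n$ is semistable of degree zero with Jordan--H\"older factors $A^1_n,\dots,A^s_n$.

All Harder--Narasimhan slopes of $W$ are non-negative. Let $W_0$ be the graded piece of slope zero, which is a quotient of $W$ and may be zero. Every map from $W$ to a semistable bundle of degree zero factors through $W_0$. Suppose that $W\arr Q_n$ is non-zero, with $n\gg0$. Its image is semistable of degree zero, so it contains a stable bundle $S$ of degree zero. This $S$ is one of the finitely many Jordan--H\"older factors of $W_0$, and $S\simeq A_n^i$ for some $i$. By \ref{no repetition}, for $n\gg0$ this forces $\bA^i$ to be trivial. Then $\sO_C\simeq S\subseteq Q_n$, which contradicts \eqref{no sections}.
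\end{proof}

\section{Semipositive morphisms}

\begin{defn}\label{semipositive}
A morphism $f\colon Y\arr X$ is \emph{semipositive} if there is a commutative diagram
\[
\xymatrix{
C\ar@{^{(}->}[r]\ar[d] & X'\ar[d]^{q}\\
Y\ar[r]^{f} & X
}
\]
such that:
\begin{enumerate}
\item $X'$ is a smooth variety, not necessarily proper, and $q$ is dominant;
\item $C\subseteq X'$ is a smooth projective curve with nef normal bundle;
\item the image of $\pi_1(C)\arr\pi_1(Y)$ is open.
\end{enumerate}
\end{defn}

\begin{prop}\label{examples}
A morphism satisfying condition \textup{(1)} or \textup{(2)} of Theorem \ref{thmI} is semipositive.
\end{prop}
\begin{proof}
If $Y$ is a point, take $X'=X\times\mathbb P^1$ and $C=f(Y)\times\mathbb P^1$. Otherwise let $C\subseteq Y$ be a smooth complete intersection curve of very ample divisors, in case (1) the given one. Then $N_{C/Y}$ is nef. Moreover $\pi_1(C)\arr\pi_1(Y)$ is surjective, because the preimage of $C$ in a connected \'etale cover of $Y$ is connected.

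In case (1) choose an embedding $C\subseteq\mathbb P^m$, and embed $C$ into $X'=X\times\mathbb P^m$ using $f$ on the first factor. The normal bundle is
\[
N=(f^*T_X|_C\oplus T_{\mathbb P^m}|_C)/T_C .
\]
Let $L$ be a quotient line bundle of $N$ on a finite cover of $C$; we omit pullbacks from the notation. If $T_{\mathbb P^m}\arr L$ is non-zero, then $\deg L\geq0$. Otherwise $L$ is a quotient of the cokernel of $T_C\arr f^*T_X$, and so it receives a map from $N_{C/Y}$. If this map is non-zero, again $\deg L\geq0$. If it is zero, $L$ is a quotient of $N_f$, and $\deg L\geq0$ by assumption.

In case (2) we may assume that $T$ is smooth, after pulling back the family along an alteration. Take $X'=\sY$. The normal bundle of $C$ is an extension of a trivial bundle by $N_{C/Y}$, so it is nef.
\end{proof}

\begin{lem}\label{bounded order}
In the situation of \ref{semipositive}, let $I$ be the ideal of $C$ in $X'$ and fix $r,m\geq1$. There is an integer $d_0$ such that, for all $G,G'\in\sM_X^r(k)$ and all non-zero $\psi\colon F^{m*}G\arr G'$, the map $q^*\psi$ is non-zero modulo $I^{d_0}$.
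\end{lem}
\begin{proof}
Let $J_d\subseteq\sO_X$ be the ideal of the scheme-theoretic image of the subscheme of $X'$ defined by $I^d$. Then $q^*\psi$ vanishes modulo $I^d$ if and only if $\psi$ is a section of $\sHom(F^{m*}G,G')\otimes J_d$. By semicontinuity, the pairs $(G,G')$ for which this sheaf has a non-zero section form a closed subset $\Sigma_d$ of $\sM^r_X\times\sM^r_X$. By \ref{stability} the decreasing chain $(\Sigma_d)_d$ stabilizes.

If its limit were non-empty, it would contain a $k$-point $(G,G')$. Since $\Hom(F^{m*}G,G')$ has finite dimension, there would be $\psi\neq0$ with $q^*\psi$ vanishing modulo all powers of $I$. As $X'$ is integral, this means $q^*\psi=0$, which is impossible because $q$ is dominant.
\end{proof}

\begin{thm}\label{main}
Let $f\colon Y\arr X$ be a semipositive morphism such that $\pi_1(Y)\arr\pi_1(X)$ is an isomorphism. Then $f^*\colon\Fdiv(X)\arr\Fdiv(Y)$ is an equivalence.
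\end{thm}
\begin{proof}
The functor is fully faithful by \ref{quotient}. Let $\bE\in\Fdiv(Y)$ and fix a diagram as in \ref{semipositive}. We must show that $\bE$ comes from $X$.

\emph{Reduction to a simple object with connected monodromy.} Choose a Galois \'etale cover $\widetilde Y\arr Y$, with group $\Delta$, such that $\pi_1(\widetilde Y)$ lies in the image of $\pi_1(C)$ and $\bE|_{\widetilde Y}$ has connected monodromy group. This is possible by \ref{connected}. By hypothesis $\widetilde Y=Y\times_X\widetilde X$ for a Galois cover $\widetilde X\arr X$, and $\tilde f\colon\widetilde Y\arr\widetilde X$ is again an isomorphism on fundamental groups.

Let $\widetilde C$ be a connected component of $C\times_Y\widetilde Y$, and let $\widetilde X'$ be the component of $X'\times_X\widetilde X$ containing it. They give a diagram as in \ref{semipositive} for $\tilde f$, in which $\pi_1(\widetilde C)\arr\pi_1(\widetilde Y)$ is surjective.

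Suppose that $\bE|_{\widetilde Y}\simeq\tilde f^*\widetilde{\bG}$. As $\tilde f^*$ is fully faithful, the $\Delta$-linearization of $\bE|_{\widetilde Y}$ comes from a $\Delta$-linearization of $\widetilde{\bG}$. By Galois descent, $\bE$ comes from $X$.

So we may assume that $\pi_1(C)\arr\pi_1(Y)$ is surjective and that $\bE$ has connected monodromy group. The simple constituents of $\bE$ then have connected monodromy groups too, and by \ref{extensions} we may assume that $\bE$ is simple. By \ref{quotient}, $\bE|_C$ is simple with connected monodromy group.

\emph{The leading term of $\psi_j$ is scalar.} Let $r$ be the rank of $\bE$. Take $n_j$ and $G_j$ as in \ref{weak lift}, set $m_j=n_{j+1}-n_j$, and choose non-zero maps
\[
\psi_j\colon F^{m_j*}G_{j+1}\arr G_j .
\]
Let $I$ be the ideal of $C$ in $X'$ and let $N$ be its normal bundle, so that $I^d/I^{d+1}\simeq\Sym^dN^\vee$. Let $d_j\geq0$ be the largest integer such that $q^*\psi_j$ vanishes modulo $I^{d_j}$. The $m_j$ are bounded, so the $d_j$ are bounded by \ref{bounded order}.

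The source and the target of $q^*\psi_j$ both restrict on $C$ to bundles isomorphic to $E_{n_j}|_C$. Fix such isomorphisms. The class of $q^*\psi_j$ modulo $I^{d_j+1}$ is then a non-zero map
\[
(\Sym^{d_j}N^\vee)^\vee\arr\sEnd(E_{n_j}|_C).
\]
Only finitely many bundles occur on the left, and \ref{scalars} applies to each of them by \ref{symmetric powers}. Hence, for $j\gg0$, this class equals $s_j\otimes\id$ for a non-zero section $s_j$ of $\Sym^{d_j}N^\vee$.

\emph{Conclusion.} Let $j\gg0$. Near the generic point of $C$, choose bases of the source and the target of $q^*\psi_j$ which lift the same basis of $E_{n_j}|_C$. In these bases $q^*\psi_j$ is a matrix with entries in $I^{d_j}$, congruent modulo $I^{d_j+1}$ to the scalar matrix $s_j$. Its determinant is thus congruent to $s_j^r$ modulo $I^{rd_j+1}$, and $s_j^r$ is a non-zero section of $\Sym^{rd_j}N^\vee$.

Therefore $\det\psi_j$ is a non-zero map between line bundles of degree zero on $X$. So it is an isomorphism, and the same holds for $\psi_j$. The bundles $G_j$ for $j\gg0$, together with their Frobenius pullbacks and the maps $\psi_j$, now define an object $\bG\in\Fdiv(X)$ whose term of index $n_j$ is $G_j$. By \ref{sections} we have $f^*\bG\simeq\bE$.
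\end{proof}

\begin{rmk}
The nefness of $N$ is used only to apply \ref{scalars}. If $N$ has a quotient of negative degree, then $\Sym^dN^\vee$ has subbundles of arbitrarily large slope as $d$ grows, and nothing in our argument prevents the leading term of $\psi_j$ from being nilpotent. We do not know whether the conclusion of \ref{main} holds in that case.
\end{rmk}

\appendix

\section{Periodic points of maps with vanishing differential}

We use the following form of Hrushovski's theorem \cite{Hr}; see \cite[Theorem 0.1]{Va} for a geometric proof.

\begin{thm}\label{Hrushovski}
Let $U$ be a geometrically integral scheme of finite type over $\F_q$, with $q$-Frobenius endomorphism $\phi$. Let $V\subseteq U$ be a dense open subscheme and $g\colon V\arr U$ a dominant morphism over $\F_q$. Then for every $n\gg0$ there is $u\in V(\overline\F_q)$ with $g(u)=\phi^n(u)$.
\end{thm}

\begin{prop}\label{periodic points}
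Let $U$ be a variety over $k$ and let $g\colon U\dashrightarrow U$ be a dominant rational map with vanishing differential. Then there are a point $z\in U(k)$ and an integer $m\geq1$ such that $g$ is defined at $z,g(z),\dots,g^{m-1}(z)$ and $g^m(z)=z$.
\end{prop}
\begin{proof}
We may assume that $U$ is smooth and affine. Let $V\subseteq U$ be a dense open subscheme on which $g$ is defined. Choose a model $g_S\colon V_S\arr U_S$ over $S=\operatorname{Spec}A$, where $A\subseteq k$ is a finitely generated $\F_p$-algebra. After shrinking $S$ we may assume that $U_S\arr S$ is smooth with geometrically integral fibers, that $V_S$ is dense and $g_S$ is dominant in every fiber, and that the relative differential of $g_S$ vanishes.

Let $s\in S$ be a closed point. By \ref{Hrushovski} there is a geometric point $u$ of $V_s$ with $g_s(u)=\phi^n(u)$. As $g_s$ commutes with $\phi$ and $V_s$ is stable under $\phi$, all iterates $g_s^i(u)=\phi^{ni}(u)$ lie in $V_s$. Moreover $g_s^m(u)=u$ for some $m\geq1$.

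On the open subscheme of $U_S$ where $m$ successive iterations of $g_S$ are defined, consider the fixed scheme $P$ of $g_S^m$. It is non-empty, since it contains $u$. The differential of $g_S^m$ is zero, so its graph is transversal to the diagonal, and $P$ is \'etale over $S$. Hence the generic fiber of $P$ is non-empty, and we can take for $z$ any point of $P\times_S\operatorname{Spec}k$.
\end{proof}

\end{document}
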